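# Norms of random Pauli sums and the commutation index of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the genus expansion from pair partitions to words in which every letter occurs an even number of times. We show that the number of such words with length $2k$, prescribed multiplicities and genus at most $g$ is bounded by $(C(1+g)k)^k$.

We then estimate operator norms. A normalized sum of $m$ random Pauli strings on $n$ qubits has norm at most $2+\varepsilon$, with exponentially small failure probability, as soon as $m\ge Cn/\varepsilon^4$. The dependence on $n$ is optimal and replaces the known $n^3$. We also show that the commutation index of almost every graph on $m$ vertices is $O(\log^2 m)$, where the known upper bound was of order $\sqrt m$.

## 1. Introduction

Sums of self-adjoint unitaries that commute or anticommute at random go back to Speicher [21]. In quantum information they model sparse Hamiltonians and incompatible measurements. Their low moments are easy to compute, but their norms depend on moments of high order. We will study two such models, the first of which comes from Ref. [9].

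**Definition 1.1.** A *Pauli string* on $n$ qubits is a tensor product of $n$ matrices from $\{I,\sigma^x,\sigma^y,\sigma^z\}$. Let $P_1,\dots,P_m$ be independent, each a uniformly random Pauli string multiplied by an independent uniform sign. For non-zero $c\in\mathbb R^m$ we call
$$H=\sum_{a=1}^m c_aP_a$$
a *random Pauli sum*. The *Pauli string ensemble* is the case $c_a\equiv m^{-1/2}$.

(Throughout, $\operatorname{tr}$ is the normalized trace, and $C,C_1,\dots$ are absolute constants whose values may differ between statements.)

Chen, Dalzell, Berta, Brandão and Tropp [9] prove that the norm of the Pauli string ensemble exceeds $2+\varepsilon$ with probability exponentially small in $n$, provided that $m\ge Cn^3/\varepsilon^4$. They compare $H$ with a Gaussian matrix. The comparison theorems in Refs. [6, 9] allow an error of order at least $k\|c\|_\infty$ in the $L^{2k}$ norm. Since $k$ has to be of order $n$, they cannot reach below $m\approx n^2$. Related work includes edge estimates for dense and sparse SYK models [4] and classical algorithms for sparse random Hamiltonians [13].

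Our first result determines how many terms are needed.

**Theorem 1.2.** *There is a constant $C$ such that for $C2^{-n/4}\le\varepsilon\le1$,*
$$\Pr\Big(\|H\|\ge(2+\varepsilon)\max\big\{\|c\|_2,\ C\varepsilon^{-2}\sqrt n\,\|c\|_\infty\big\}\Big)\le2^{-n}.\tag{1.1}$$
*In particular, the Pauli string ensemble satisfies $\Pr(\|H\|\ge2+\varepsilon)\le 2^{-n}$ when $m\ge C^2n/\varepsilon^4$. Furthermore, for all $m$ and $n$,*
$$\mathbb E\|H\|\le C\big(\|c\|_2+\sqrt{\min(m,n)}\,\|c\|_\infty\big).\tag{1.2}$$

Example 4.2 shows that an exponentially small failure probability is impossible when $m=o(n)$. In that range (1.2) still bounds the expected norm of the ensemble by an absolute constant.

In the second model, the coefficients may depend on the commutation signs.

**Definition 1.3.** Let $G$ be a graph on $\{1,\dots,m\}$. A *realization* of $G$ is a family of self-adjoint unitaries $Y_1,\dots,Y_m$ in which $Y_a,Y_b$ anticommute if $ab$ is an edge and commute otherwise. The *commutation index* of $G$ is
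$$\beta(G)=\sup_{Y,\varphi}\sum_{a=1}^m\varphi(Y_a)^2=\sup_Y\sup_{\|c\|_2=1}\Big\|\sum_a c_aY_a\Big\|^2,$$
where $Y$ runs over realizations and $\varphi$ over states.

(Refs. [2, 19] divide this quantity by $m$.) The index governs uncertainty relations [12], the cost of learning observables [10, 19], and concentration for random Hamiltonians [2].

Hastings and O'Donnell [16] proved that
$$\alpha(G)\le\beta(G)\le\vartheta(G),$$
where $\alpha$ is the independence number and $\vartheta$ the Lovász number; see also [12]. They asked whether the first inequality is always an equality, and Xu, Schwonnek and Winter [22] found that it is not. Ref. [5] improves the upper bound for particular graphs. For a uniformly random graph, $\alpha(G)\sim2\log_2m$, while $\vartheta(G)$ is of order $\sqrt m$ [18]. To our knowledge, this exponential gap had not been narrowed. We show that a typical graph lies near its lower end.

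**Theorem 1.4.** *Let $G$ be a uniformly random graph on $m\ge2$ vertices. With probability at least $1-1/m$ the following holds for every realization $Y$ and every state $\varphi$. If $\mu_1\ge\dots\ge\mu_m$ are the numbers $|\varphi(Y_a)|$ in decreasing order, then*
$$\mu_s^2\le C\,\frac{\log(em/s)}{s},\qquad 1\le s\le m.\tag{1.3}$$
*On this event, $\beta(G)\le C_1\log^2m$.*

A joint eigenvector for a largest independent set has $\mu_{\alpha(G)}=1$. Thus the maximum of $s\mu_s^2$ has exact order $\log m$. For $\beta(G)$ itself, a factor $\log m$ remains between our upper bound and $\alpha(G)$, and we do not know how to remove it.

We record two consequences. The first gives the abundance of low-energy states on which the phase estimation algorithm of Ref. [9] relies. There it is obtained with $m$ of order $n^5/\varepsilon^4$, for $\varepsilon$ that may depend on $n$.

**Corollary 1.5.** *If $n\to\infty$ and $m/n\to\infty$, then the spectrum of the Pauli string ensemble converges in probability to $[-2,2]$ in the Hausdorff metric. For fixed $\varepsilon>0$, the fraction of eigenvalues within $\varepsilon$ of the smallest one converges in probability to the semicircle measure of $[-2,-2+\varepsilon]$.*

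**Corollary 1.6.** *If $2\le m\le n$, then with probability at least $1-1/m-2^{-n}$ every state satisfies $\sum_a\varphi(P_a)^2\le C\log^2m$.*

Estimating $m$ Pauli observables to precision $\varepsilon$ by single-copy measurements takes $\Omega(m/(\varepsilon^2\beta))$ copies of the state [10], [19, Section 2.1]. For the observables in Corollary 1.6 this is $\Omega(m/(\varepsilon^2\log^2m))$, so measuring them one at a time is optimal up to logarithms.

The paper has three more sections. Section 2 defines the genus of a word, states the moment formula and the counting theorem, and derives moment bounds from them. These two theorems are proved in Section 3. The results above are proved in Section 4.

## 2. Moments of random Pauli sums

Our moment formulas resemble those in Bryc's treatment of real Wishart and $q$-Wishart matrices [7]. There a moment is written exactly as a sum over pair partitions. Non-commutativity enters through a crossing weight, and the power of the dimension is controlled by a genus inequality.

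Because our summands are not Gaussian, blocks of every even size occur, and they cannot be discarded when the order of the moment is comparable to $m$. We therefore need a genus for such partitions, together with an estimate that is uniform in the order.

Crossing weights for random signs appear already in Ref. [21], for moments of fixed order. Caspers and Chen [8] obtain sharp norms in a different model, whose summands are semicircular and are free along the non-edges of a random graph.

### 2.1. Even words, crossings, genus

A word $w=w_1\dots w_{2k}$ in the letters $1,\dots,m$ is *even* if each letter occurs an even number of times. Its *crossing matrix* $F(w)$, over the field $\mathbb F_2$, has zero diagonal and entries
$$F(w)_{ab}=\#\{(s,t):s<t,\ w_s=a,\ w_t=b\}\pmod 2,\qquad a\ne b.$$
The counts for $(a,b)$ and $(b,a)$ add up to an even number. So $F(w)$ is alternating, and its rank is even.

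**Definition 2.1.** The *genus* of an even word is $g(w)=\frac12\operatorname{rank}F(w)$. We write $\operatorname{cr}(w)$ for the number of pairs $a<b$ with $F(w)_{ab}=1$.

Deleting all occurrences of some letters replaces $F(w)$ by a principal submatrix, so it cannot increase the genus.

**Example 2.2.** If every letter of $w$ occurs twice, then $w$ describes a pair partition. In this case $\operatorname{cr}(w)$ is the number of its crossings and $g(w)$ is its usual genus; compare [11]. Thus $g(aabb)=0$ and $g(abab)=g(abcabc)=1$. With larger blocks, crossings can cancel. The word $abababab$ has genus $0$, although no non-crossing pairing matches its equal letters.

### 2.2. Formula for moments

Every graph $G$ has a *standard realization* by Pauli strings on $m$ qubits,
$$X_a=\sigma^x_a\prod_{b<a,\ ab\in G}\sigma^z_b.$$
Write $c_w=c_{w_1}\cdots c_{w_{2k}}$. This number is non-negative when $w$ is even.

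**Theorem 2.3.** *With sums taken over even words of length $2k$,*
$$\mathbb E\operatorname{tr}H^{2k}=\sum_w c_w\,4^{-ng(w)}.\tag{2.1}$$
*If the edges of $G$ are present independently with probability $(1-q)/2$, then*
$$\mathbb E\operatorname{tr}\Big(\sum_ac_aX_a\Big)^{2k}=\sum_wc_w\,q^{\operatorname{cr}(w)}.\tag{2.2}$$

For a uniformly random graph $q=0$, and (2.2) is the sum of $c_w$ over words of genus $0$. The main result of this section counts the terms.

**Theorem 2.4.** *Let $r_1,\dots,r_j$ be positive integers with sum $k$, and let $g\ge0$ be an integer. The number of words of genus at most $g$ in the letters $1,\dots,j$, in which letter $a$ occurs exactly $2r_a$ times, is at most*
$$\big(C(1+g)k\big)^k.$$

The constant does not depend on the multiplicities. When these are bounded, the number of all words is $k^{2k}$ up to exponential factors, so the theorem saves a square root. Both theorems are proved in Section 3.

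### 2.3. Special cases of interest

**Corollary 2.5.** *For all $k\ge1$,*
$$\mathbb E\operatorname{tr}H^{2k}\le\Big(C\big(1+\tfrac kn\big)\big(\|c\|_2^2+k\|c\|_\infty^2\big)\Big)^k.\tag{2.3}$$
*For a uniformly random graph,*
$$\mathbb E\operatorname{tr}\Big(\sum_ac_aX_a\Big)^{2k}\le\Big(C\big(\|c\|_2^2+k\|c\|_\infty^2\big)\Big)^k.\tag{2.4}$$

*Proof.* With $t=1+3k/n$ we have $1+g\le te^{g/t}$, hence $(1+g)^k\le t^ke^{ng/3}$. Since $\sum_g2^{-ng}e^{ng/3}\le4$, Theorem 2.4 gives
$$\sum_w2^{-ng(w)}\le\big(Ck(1+k/n)\big)^k,\tag{2.5}$$
where $w$ runs over even words of length $2k$ with prescribed multiplicities.

Put $\sigma^2=\|c\|_2^2+k\|c\|_\infty^2$ and $z=k/(2\sigma^2)$. Then $zc_a^2\le\frac12$, so
$$\sum_{r_1+\dots+r_m=k}\ \prod_ac_a^{2r_a}\le z^{-k}\prod_a(1-zc_a^2)^{-1}\le z^{-k}e^{2z\|c\|_2^2}\le(2e\sigma^2/k)^k.$$
Together with (2.1) and (2.5) this proves (2.3). Together with (2.2) and the case $g=0$ of Theorem 2.4 it proves (2.4). ∎

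For pair partitions we need a sharp constant, which is classical.

**Corollary 2.6.** *If $n\ge2$, then the sum of $2^{-ng(\pi)}$ over all pair partitions $\pi$ of $2p$ points is at most $4^p\,2^{p^32^{-n}}$.*

*Proof.* Let $n'=\lfloor n/2\rfloor$ and $N=2^{n'}$. Put $Z=N^{-1}\sum_\sigma\xi_\sigma\sigma$, with $\sigma$ running over the Pauli strings on $n'$ qubits and $\xi_\sigma$ independent standard normal. This is a normalized GUE matrix. By the Wick formula and (3.1) below,
$$\mathbb E\operatorname{tr}Z^{2p}=\sum_\pi4^{-n'g(\pi)},$$
which dominates our sum. The Harer–Zagier recursion ([15], [1, Lemma 3.3.1]) states that this moment equals $\frac1{p+1}\binom{2p}pb_p$, where $b_0=b_1=1$ and
$$b_{p+1}=b_p+\frac{p(p+1)}{4N^2}\,b_{p-1}.$$
Hence $b_p\le\exp(p^3/(12N^2))$. Finally, $N^2\ge2^{n-1}$. ∎

## 3. Proofs of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* Suppose that self-adjoint unitaries satisfy $Y_aY_b=\epsilon_{ab}Y_bY_a$ with $\epsilon_{ab}=\pm1$, and that $w$ is even. Sorting the letters gives
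$$Y_{w_1}\cdots Y_{w_{2k}}=\prod_{a<b}\epsilon_{ab}^{F(w)_{ab}}\cdot I.$$
In the standard realization, a word that is not even gives a multiple of a non-identity Pauli string, which has trace zero. Averaging over the independent signs $\epsilon_{ab}$, each of mean $q$, proves (2.2).

For the $P_a$, the random signs remove the words that are not even. Label the $i$-th tensor factor of $P_a$ by $(x_i(a),z_i(a))\in\mathbb F_2^2$ in the usual way, so that
$$\epsilon_{ab}=(-1)^{\sum_i(x_i(a)z_i(b)+z_i(a)x_i(b))}.$$
The vectors $x_i,z_i\in\mathbb F_2^m$ are independent and uniform. Thus, for even $w$,
$$\mathbb E\operatorname{tr}(P_{w_1}\cdots P_{w_{2k}})=\prod_{i=1}^n\mathbb E(-1)^{x_i\cdot F(w)z_i}=\Pr(F(w)z_1=0)^n=4^{-ng(w)}.\tag{3.1}$$
This proves (2.1). ∎

To prove Theorem 2.4 we build a word by inserting one letter at a time. Unless the genus increases, the positions of the new letter satisfy a linear relation. Such relations may have too many solutions. We therefore assign a cost to each insertion, show that the total cost is $O(k)$ for every word, and count solutions with a weight that decays with the cost.

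Let $u$ be an even word of length $M$ in the letters $1,\dots,d$. Its *gaps* are $0,1,\dots,M$, where gap $t$ follows the first $t$ letters. The *label* $v_t\in\mathbb F_2^d$ records the parities with which the letters occur in $u_1\dots u_t$.

Given a set $A$ of gaps, colour gap $t$ by the parity of $|A\cap[0,t)|$. For $v\in\mathbb F_2^d$, count the gaps of label $v$ in each colour, and let $b_v$ be the smaller count. The *cost* of $A$ is
$$\Phi(u,A)=\sum_vb_v^{2/3}.$$

For an even word $w$ in the letters $1,\dots,j$, let $w^{(i)}$ be the subword formed by the letters $1,\dots,i$. It arises by inserting copies of $i$ into the gaps of $w^{(i-1)}$. Let $A_i$ be the set of gaps that receive an odd number of copies. Then $|A_i|$ is even, and, with the labels of $w^{(i-1)}$,
$$\big(F(w)_{ai}\big)_{a<i}=\sum_{t\in A_i}v_t.\tag{3.2}$$

The first lemma is a version of the "smaller half" argument for partition refinement [17].

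**Lemma 3.1.** *If $w$ is even and has length $2k$, then $\sum_i\Phi(w^{(i-1)},A_i)\le5k$.*

*Proof.* Divide the $2k+1$ gaps of $w$ into classes according to the first $i$ coordinates of their labels. Let $\Psi_i$ be the sum of the class sizes raised to the power $2/3$. Then $\Psi_0\ge1$ and $\Psi_j\le2k+1$.

Send gap $t\geq1$ of $w^{(i-1)}$ to the gap of $w$ that immediately follows the $t$-th letter of $w^{(i-1)}$, and send gap $0$ to gap $0$. This map is injective. The first $i$ coordinates of the label of the image consist of the label of $t$, followed by its colour. Hence, at step $i$, the class of $v$ splits into parts of sizes $y\ge x\ge b_v$.

By concavity,
$$x^{2/3}+y^{2/3}-(x+y)^{2/3}\ge(2-2^{2/3})x^{2/3}\ge\tfrac25b_v^{2/3}.$$
So $\Psi_i-\Psi_{i-1}\ge\frac25\Phi(w^{(i-1)},A_i)$, and it remains to sum over $i$. ∎

**Lemma 3.2.** *Suppose each letter of $u$ occurs at most $2r$ times, where $r\ge1$. Let $U\subset\mathbb F_2^d$ be a subspace of dimension at most $2g$, and put $h=1+g$. Then for $0\le\rho\le r$,*
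$$\sum_Ae^{-\Phi(u,A)}\le C^r\big(h(M+1)\big)^\rho,\tag{3.3}$$
*where the sum is over sets $A$ of $2\rho$ gaps such that $\sum_{t\in A}v_t\in U$.*

We will use the following theorem of Rado and Horn, in the form given by Edmonds [14]. Its use for sums of characters comes from the theory of Sidon sets [20].

**Theorem A.** *A finite family of vectors over a field can be partitioned into $Q$ linearly independent subfamilies, some possibly empty, provided that every subfamily $T$ satisfies $|T|\le Q\operatorname{rank}T$.*

*Proof of Lemma 3.2.* We may assume $2\le2\rho\le M+1$. We first locate the points of $A$ approximately, then choose their labels, and finally recover their positions. Claims 1, 3 and 2, respectively, account for these choices.

Let $\Lambda$ be the least power of $2$ that exceeds $M$, so that $\Lambda\le2(M+1)$. Consider the dyadic subintervals of $\{0,\dots,\Lambda-1\}$ that are maximal subject to containing at most two points of $A$. Those that meet $A$ are its *windows*. They are disjoint and cover $A$.

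Write $A=\{t_1<\dots<t_{2\rho}\}$, and let $W_i$ be the window containing $t_i$. We call $(W_1,\dots,W_{2\rho})$ the *frame* of $A$.

**Claim 1.** *The sum of $\prod_i|W_i|^{1/2}$ over all frames with $2\rho$ points is at most $(400\Lambda/\rho)^\rho$.*

Let $\ell_0$ be the largest power of $2$ with $\ell_0\le\Lambda/\rho$, and let $z=1/(10\sqrt{\ell_0})$. Define frames in the same way inside a dyadic interval of length $\ell$, with any number of points, and give a frame the weight $\prod_i(z|W_i|^{1/2})$.

Put $y=y_\ell=z\sqrt\ell$. The frames with at most two points have total weight at most $1+y+y^2$. Let $f_\ell$ be the total weight of the others, so that $f_1=0$, and put $T_\ell=1+y+y^2+f_\ell$. A frame with at least three points is the concatenation of frames in the two halves of the interval. Therefore
$$f_{2\ell}\le T_\ell^2-(1+2y+3y^2)=2y^3+y^4+2(1+y+y^2)f_\ell+f_\ell^2.\tag{3.4}$$

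If $y\le\frac1{10}$ and $f_\ell\le5y^3$, the right side is at most $14y^3<5y_{2\ell}^3$. By induction, $T_{\ell_0}\le2$. Since $\sqrt2y+2y^2\le2y+3y^2$, (3.4) also gives $T_{2\ell}\le T_\ell^2$ for every $\ell$. Thus $T_\Lambda\le2^{\Lambda/\ell_0}\le4^\rho$. Dividing by $z^{2\rho}$ proves Claim 1.

From now on the frame is fixed. Let $\omega(v,W)$ be the number of gaps in $W$ with label $v$. For a sequence $\nu=(\nu_1,\dots,\nu_{2\rho})$ of labels, put $p_v=\#\{i:\nu_i=v\}$.

**Claim 2.** *The sum of $e^{-\Phi(u,A)}$ over the sets $A$ with the given frame and with $v_{t_i}=\nu_i$ for all $i$ is at most*
$$28^{2\rho}\prod_i\omega(\nu_i,W_i)^{1/2}\prod_v(p_v!)^{1/2}.$$

We may assume that all $\omega(\nu_i,W_i)\ge1$. Given $A$, choose for each $v$ a colour that attains $b_v$. The point $t_i$ borders two maximal intervals of $W_i\setminus A$, possibly empty. The left one has colour $i-1$ and the right one has colour $i$, modulo $2$. Direct $t_i$ toward the interval whose colour was chosen for $\nu_i$, and let $s_i$ be the number of gaps of label $\nu_i$ in that interval. Each interval borders at most two points, so
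$$\sum_{i:\nu_i=v}s_i\le2b_v.\tag{3.5}$$

Fix the directions and the numbers $s_i$. A point $t_i$ directed to the left is the $(s_i+1)$-th gap of label $\nu_i$ after the preceding point of its window. If there is no preceding point, we count from the left end of the window. The symmetric statement holds for points directed to the right.

The points in a window $W$ are therefore determined, unless they are two points directed toward each other. In that case either point determines the other. The number of choices is then at most
$$\min\{\omega(\nu_i,W),\omega(\nu_{i+1},W)\}\le\omega(\nu_i,W)^{1/2}\,\omega(\nu_{i+1},W)^{1/2}.$$
Altogether there are at most $\prod_i\omega(\nu_i,W_i)^{1/2}$ sets $A$ with these data.

There are $2^{2\rho}$ choices of directions. By (3.5), Claim 2 follows once we know that for $p\ge1$,
$$\sum_{s_1,\dots,s_p\ge0}\exp\Big(-\big(\tfrac12\textstyle\sum_i s_i\big)^{2/3}\Big)\le14^p(p!)^{1/2}.\tag{3.6}$$
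At most $(X+p)^p/p!$ sequences satisfy $\sum_is_i\le X$. So the left side of (3.6) is at most
$$\int_0^\infty e^{-x}\,\frac{(2x^{3/2}+p)^p}{p!}\,dx\le\frac{4^p\,\Gamma(3p/2+1)+(2p)^p}{p!}\le8^p(p!)^{1/2}+(2e)^p.$$
Here we used $\Gamma(3p/2+1)^2\le p!\,(2p)!\le4^p(p!)^3$. This proves (3.6) and Claim 2.

Put $y_{v,i}=(\omega(v,W_i)/|W_i|)^{1/2}$, so that $\sum_vy_{v,i}^2\le1$ for each $i$.

**Claim 3.** *We have*
$$S:=\sum_{\nu:\ \sum_i\nu_i\in U}\ \prod_iy_{\nu_i,i}\prod_v(p_v!)^{1/2}\le4e^{8r}(hr)^\rho.$$

Let $y_v=\sum_iy_{v,i}$. By the Cauchy–Schwarz inequality, $\sum_vy_v^2\le4r^2$. For prescribed $(p_v)$, the sum of $\prod_iy_{\nu_i,i}$ is at most $\prod_vy_v^{p_v}/p_v!$.

For $x\ge0$, the even part of the series $\sum_px^p/\sqrt{p!}$ is at most $e^{x^2}$, and its odd part is at most $xe^{x^2}$. Group the terms of $S$ by the set $V$ of labels for which $p_v$ is odd. For any $z>0$ we get
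$$z^{2\rho}S\le e^{4r^2z^2}\sum_{V:\ \sum_{v\in V}v\in U}\ \prod_{v\in V}zy_v\le e^{4r^2z^2}\,\mathbb E_{x\in U^\perp}\,e^{zR(x)},\tag{3.7}$$
where
$$R(x)=\sum_vy_v(-1)^{x\cdot v}.$$
For the last step, note that the mean of $(-1)^{x\cdot v}$ over $U^\perp$ is the indicator of $v\in U$. Expanding the exponential thus produces all terms of the middle sum, along with other non-negative terms.

Let $\mathcal P$ be the set of pairs $(v,W)$ such that $W$ is a window and $\omega(v,W)>0$. Then
$$R(x)=\sum_{(v,W)\in\mathcal P}a_{v,W}(-1)^{x\cdot v},\qquad a_{v,W}=\sum_{i:W_i=W}y_{v,i}.$$
Each window contains at most two points, so $\sum a_{v,W}^2\le4\rho\le4r$.

Attach to $(v,W)$ the vector $(v,1)\in\mathbb F_2^{d+1}$. We check the hypothesis of Theorem A with $Q=2r$. Let $T\subset\mathcal P$ have rank $D\ge1$. The differences of its labels span a space of dimension $D-1$. Hence there are $D-1$ letters whose coordinates distinguish any two different labels in $T$.

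Represent each $(v,W)\in T$ by a gap of label $v$ in $W$, and list these distinct gaps in increasing order. At most $2\rho-1$ consecutive pairs lie in different windows. Every other consecutive pair has different labels, so it is separated by an occurrence of one of the $D-1$ letters. There are at most $2r(D-1)$ such occurrences. Thus
$$|T|\le2\rho+2r(D-1)\le2rD.$$

By Theorem A, $\mathcal P$ splits into $2r$ independent families. Let $x$ be uniform on $\mathbb F_2^d$, and let $\eta$ be an independent uniform sign. Within each family, the variables $\eta(-1)^{x\cdot v}$ are independent uniform signs. Hölder's inequality with $2r$ equal exponents, together with $\cosh t\le e^{t^2/2}$, gives
$$\mathbb E\,e^{\lambda R(x)}\le2\,\mathbb E\,e^{\lambda\eta R(x)}\le2\exp\Big(r\lambda^2\sum a_{v,W}^2\Big)\le2e^{4r^2\lambda^2}.$$
The subspace $U^\perp$ has probability at least $4^{-g}$. By Jensen's inequality,
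$$\mathbb E_{x\in U^\perp}e^{zR(x)}\le\big(4^g\,\mathbb E\,e^{hzR(x)}\big)^{1/h}\le4e^{4r^2hz^2}.$$
Taking $z^2=1/(hr)$ in (3.7) proves Claim 3.

The three claims bound the left side of (3.3) by
$$(400\Lambda/\rho)^\rho\cdot28^{2\rho}\cdot4e^{8r}(hr)^\rho.$$
Since $(r/\rho)^\rho\le e^r$ and $\Lambda\le2(M+1)$, the lemma follows. ∎

*Proof of Theorem 2.4.* We may assume that $g\le k$ and $r_1\le\dots\le r_j$. Put $h=1+g$. By Lemma 3.1, the number of words in question is at most
$$e^{5k}\sum_w\prod_{i=1}^je^{-\Phi(w^{(i-1)},A_i)},\tag{3.8}$$
where the sum is over the same words.

Call step $i$ *exceptional* if the vector (3.2) is not in the column space of $F(w^{(i-1)})$. Such a step increases the rank, so there are at most $g$ of them. Fix the set of exceptional steps, in one of at most $2^k$ ways. For a given $u=w^{(i-1)}$, whose length $M$ satisfies $M+2r_i\le2k$, we bound the weighted number of choices for $w^{(i)}$.

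Suppose step $i$ is not exceptional. The insertion is specified by the set $A_i$, of some size $2\rho$, and by the gaps of the remaining $r_i-\rho$ pairs of copies. The latter can be chosen in at most $(M+1)^{r_i-\rho}$ ways. Every letter of $u$ occurs at most $2r_i$ times, so Lemma 3.2 applies, with $U$ the column space of $F(u)$. The weighted number of choices is at most
$$(r_i+1)\,C^{r_i}(2hk)^{r_i}\le(4Chk)^{r_i}.$$

If step $i$ is exceptional, we count all insertions. Their number is
$$\binom{M+2r_i}{2r_i}\le\frac{(2k)^{2r_i}}{(2r_i)!}\le(2hk)^{r_i}\exp\sqrt{2k/h}.$$
The product of the exponential factors over at most $g$ steps is at most $\exp\sqrt{2kg}\le e^{2k}$.

These bounds do not depend on $u$. Summing successively over $i=j,j-1,\dots,1$ shows that (3.8) is at most $(C_1hk)^k$. ∎

## 4. Proofs of Theorems 1.2 and 1.4

Both proofs pass from moments to norms by the following observation.

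**Lemma 4.1.** *If $Y$ is a real linear combination of $s$ Pauli strings on $n$ qubits, then $\|Y\|^{2k}\le2^{\min(s,n)}\operatorname{tr}Y^{2k}$.*

*Proof.* The factor $2^n$ suffices because it is the dimension. Also, $Y^k$ is a linear combination of at most $2^s$ distinct Pauli strings. These are unitary and orthonormal for $\operatorname{tr}$, so the Cauchy–Schwarz inequality gives $\|Y^k\|^2\le2^s\operatorname{tr}Y^{2k}$. ∎

### 4.1. Random Pauli sums

*Proof of Theorem 1.2.* Inequality (1.2) follows from (2.3) and Lemma 4.1 with $k=\min(m,n)$.

For (1.1), rescale $c$ so that the maximum in (1.1) equals $1$. Then
$$\|c\|_2\le1,\qquad\|c\|_\infty^2\le\delta:=\frac{\varepsilon^4}{C^2n}.$$
Let $k=\lceil5n/\varepsilon\rceil\le6n/\varepsilon$. If $C$ is large enough, the assumption on $\varepsilon$ implies $n\ge2$, $k\delta\le1$ and $k^32^{-n}\le n$.

Split an even word $w$ of length $2k$ into two subwords. The subword $w'$ consists of the letters that occur twice, and $w''$ consists of the letters that occur at least four times. Neither has larger genus than $w$, so
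$$4^{-ng(w)}\le2^{-ng(w')}\,2^{-ng(w'')}.$$
Let $2\kappa$ be the length of $w''$. Its positions can be chosen in $\binom{2k}{2\kappa}$ ways. For a fixed pair partition underlying $w'$, the sum of $c_{w'}$ over the choices of letters is at most $1$. Hence (2.1) and Corollary 2.6 give
$$\mathbb E\operatorname{tr}H^{2k}\le4^k2^n\sum_{\kappa=0}^k\binom{2k}{2\kappa}B_\kappa,\qquad B_\kappa=\sum_{w''}c_{w''}2^{-ng(w'')}.\tag{4.1}$$

Here $B_0=1$. For $\kappa\ge1$ put $z=\frac12\sqrt{\kappa/\delta}$, so that $z\delta\le\frac12$. The sum of $\prod_ac_a^{2r_a}$ over all $(r_a)$ with sum $\kappa$ and with no $r_a$ equal to $1$ is at most
$$z^{-\kappa}\prod_a(1+2z^2c_a^4)\le z^{-\kappa}e^{2z^2\delta}=\big(2\sqrt{e\delta/\kappa}\big)^\kappa.$$
By (2.5), therefore,
$$B_\kappa\le\big(C_1(1+\kappa/n)\sqrt{\kappa\delta}\big)^\kappa,$$
where $C_1$ does not depend on the constant $C$ in the definition of $\delta$.

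We have $\binom{2k}{2\kappa}\le(ek/\kappa)^{2\kappa}$ and $k^2\sqrt\delta\le36n^{3/2}/C$. For large $C$ it follows that
$$\binom{2k}{2\kappa}B_\kappa\le\Big(\frac14\Big(\frac n\kappa\Big)^{3/2}\Big(1+\frac\kappa n\Big)\Big)^\kappa\le2^{n-\kappa}.$$
To see the last inequality, note that for $\kappa\ge n$ the base is at most $\frac12$, while for $\kappa<n$ we have $(n/\kappa)^{3\kappa/2}\le e^{3n/(2e)}\le2^n$.

So (4.1) is at most $4^k2^{2n+1}$. By Lemma 4.1, Markov's inequality, and $(1+\varepsilon/2)^2\ge2^\varepsilon$,
$$\Pr(\|H\|\ge2+\varepsilon)\le2^{3n+1}(1+\varepsilon/2)^{-2k}\le2^{4n-\varepsilon k}\le2^{-n}.\qquad∎$$

*Proof of Corollary 1.5.* By Theorem 1.2, it suffices to show that the empirical spectral distribution tends to the semicircle law in probability.

Odd moments have mean zero. For fixed $k$, the words in (2.1) with a letter of multiplicity at least four contribute $O(1/m)$, and the pair partitions with a crossing contribute $O(4^{-n})$. So $\mathbb E\operatorname{tr}H^{2k}$ tends to the $k$-th Catalan number.

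The variance of $\operatorname{tr}H^l$ is $m^{-l}$ times a sum of covariances, indexed by the $O(m^l)$ pairs of words $w,w'$ of length $l$ such that $ww'$ is even. If $w$ is not even, the trace of the corresponding product vanishes outside an event of probability $4^{-n}$. If both words are even, the two traces are independent unless the words share a letter, which happens for $O(m^{l-1})$ pairs. The variance is thus $O(4^{-n}+1/m)$. ∎

### 4.2. Random graphs

*Proof of Theorem 1.4.* For a set $S$ of $s\ge1$ vertices, put $X_S=\sum_{a\in S}X_a$ and $k=\lceil2s\log(em/s)\rceil$. Then $s\le k\le3s\log(em/s)$. By (2.4) and Lemma 4.1,
$$\mathbb E\|X_S\|^{2k}\le2^s(C_2k)^k.$$
Therefore
$$\Pr\big(\|X_S\|^2\ge e^2C_2k\big)\le2^se^{-2k}\le(em/s)^{-3s}.$$
There are at most $(em/s)^s$ sets of size $s$, and $(em/s)^s\ge em$ for $1\le s\le m$. So, outside an event of probability at most $m(em)^{-2}$,
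$$\|X_S\|^2\le C|S|\log(em/|S|)\quad\text{for all non-empty }S.\tag{4.2}$$

Assume (4.2), and let $Y$ be any realization and $\varphi$ any state. After changing the signs of some $Y_a$, we may suppose that all $\varphi(Y_a)\ge0$.

The $2^m$ increasing products of the $X_a$ are multiples of distinct Pauli strings, so they are linearly independent. Their products and adjoints are determined by $G$. Hence $X_a\mapsto Y_a$ extends to a $*$-homomorphism, which is a contraction. Taking for $S$ the indices of the $s$ largest values of $\varphi(Y_a)$, we obtain
$$s\mu_s\le\sum_{a\in S}\varphi(Y_a)\le\|X_S\|.$$
With (4.2) this proves (1.3). Summing (1.3) over $s$ gives $\beta(G)\le C\log^2(em)$. ∎

*Proof of Corollary 1.6.* View Pauli strings as vectors in $\mathbb F_2^{2n}$. If $P_1,\dots,P_{a-1}$ are linearly independent, then their commutation signs with $P_a$ are conditionally independent and uniform. The probability that $P_1,\dots,P_m$ are linearly dependent is at most $2^{m-2n}\le2^{-n}$. So their anticommutation graph can be coupled to agree with a uniformly random graph outside an event of probability $2^{-n}$, and Theorem 1.4 applies. ∎

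### 4.3. Concluding examples

Small commuting subfamilies show that two of our estimates have the correct order.

**Example 4.2.** Consider the Pauli string ensemble with $m\ge16$, and let $s=\lceil3\sqrt m\rceil\le m$. The first $s$ strings commute with probability at least $2^{-s(s-1)/2}$. Given such strings, fix a joint eigenvector. With probability $2^{-s}$ the signs make it an eigenvector of $P_1+\dots+P_s$ with eigenvalue $s$. By symmetry, the remaining terms have non-negative total expectation in this vector with probability at least $\frac12$. Thus
$$\Pr(\|H\|\ge3)\ge2^{-s(s+1)/2-1}\ge2^{-9m}.$$
A failure probability exponentially small in $n$ therefore requires $m$ to be at least of order $n$.

**Example 4.3.** Let $G$ be uniformly random, $c_a\equiv1$, $k\le m^2$ and $s=\lfloor\sqrt k\rfloor$. All terms of (2.2) are non-negative, so the moment does not increase if we keep only $s$ letters. On the event that these letters span no edge, their sum is distributed as a sum of $s$ independent signs. Hence
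$$\mathbb E\operatorname{tr}\Big(\sum_aX_a\Big)^{2k}\ge2^{-s(s+1)/2}s^{2k}\ge(k/8)^k.$$
By Jensen's inequality the moment is also at least $m^k$. Together with (2.4), this shows that its $2k$-th root has exact order $\sqrt m+\sqrt k$ for all $k\le m^2$.
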